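\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Liv\v{s}ic regularity for Markov systems with unbounded distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the distortion of an invariant measure may grow before the measurable Liv\v{s}ic theorem for Markov systems fails. A nondecreasing bound $D_n$ on the distortion of the $n$-th iterate guarantees H\"older regularity if and only if $\sum 1/D_n=\infty$. The cocycle may take values in any connected Lie group and need not be pinched. For Jacobians with variations of order $n^{-\beta}$ the critical exponent is $\beta=1/2$, even for real cocycles.
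\end{abstract}
\maketitle

\section{Introduction}

Let $f:M\to M$ preserve an ergodic probability measure $\mu$, and let $\phi$ be a H\"older map from $M$ to a Lie group $G$. We ask when a measurable solution $\psi:M\to G$ of
\begin{equation}\label{coh}
\psi\circ f=\phi\,\psi\qquad\mu\text{-a.e.}
\end{equation}
has to be H\"older. When it does, solvability can be tested on periodic orbits. This is the usual way to prove that a variance is positive or that a group extension is ergodic.

The first such theorems are due to Liv\v{s}ic \cite{Li}. Over uniformly hyperbolic systems, Parry \& Pollicott \cite{PP} treated compact groups, and Pollicott \& Walkden \cite{PW} treated connected Lie groups under a pinching condition on $\Ad\phi$. Kalinin \cite{Ka} proved the periodic orbit criterion for matrix cocycles without pinching. Butler \cite{Bu} then removed pinching from the measurable theorem for matrix cocycles, and Zou \& Cao \cite{ZC} did so for Banach cocycles. Both papers assume that the measure has local product structure.

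For nonuniformly expanding maps, Bruin, Holland \& Nicol \cite[Theorem 1]{BHN} proved that $\psi$ is H\"older on each element of a Markov partition. They assume pinching, and they require exponential contraction and bounded distortion along almost every backward orbit. Gou\"ezel \cite{Go} obtained related results for Abelian cocycles over Gibbs--Markov maps. Morris \cite{Mo} derived regularity of real solutions from a spectral hypothesis on the transfer operator.

Some hypothesis on the measure is needed. Quas \cite{Q} and Berger, Conache, Johansson \& \"Oberg \cite{BCJO} constructed measures with continuous Jacobian that are ergodic but not weakly mixing. For these, regularity fails for a constant circle-valued cocycle. Unbounded distortion has mainly been studied for a different problem, the uniqueness of $g$-measures; see Berbee \cite{Be}, the criteria in \cite{JO,JOP,BCJO} and the examples in \cite{BK,BHS}.

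This paper finds the optimal distortion hypothesis in the theorem of Bruin, Holland \& Nicol, and also dispenses with pinching. The distortion may grow like $n$ or $n\log n$, or like any nondecreasing $D_n$ with $\sum1/D_n=\infty$ (Theorem~\ref{main}). Every rate for which the series converges admits a counterexample, in every nontrivial group (Theorem~\ref{sharp}). The series has the same form as in Berbee's uniqueness criterion. The main new step is a Poincar\'e recurrence theorem for one point following the inverse branches of another, which replaces the density argument of \cite{BHN}.

It follows that regularity holds when the logarithm of the Jacobian has variations $o(n^{-1/2})$. We show that it can fail, for $G=\R$, when they are $O((\log n)^{5/2}n^{-1/2})$. In the last section we weaken the assumption of local product structure for matrix cocycles over two-sided subshifts.

\section{Cocycles and Lie groups}

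Unless stated otherwise, $G$ is a nontrivial connected Lie group with a right-invariant Riemannian distance $d$. Closed balls are compact, and
\begin{equation}\label{metric}
d(gh,gk)\le\|\Ad g\|\,d(h,k),\qquad d(e,gh)\le d(e,g)+d(e,h);
\end{equation}
see \cite{PW} for the first inequality. We write $\phi_n(x)=\phi(f^{n-1}x)\cdots\phi(x)$ and fix $\alpha\in(0,1]$.

\begin{lemma}\label{product}
Let $(Y,\rho)$ have diameter at most $1$. Suppose that each of the maps $\theta_n:Y\to G$ takes the value $e$ somewhere and is $\alpha$-H\"older with constant $c_n$, where $\sum c_n<\infty$. Then for any $g\in G$ the products $\Psi_n=g\theta_1\cdots\theta_n$ converge uniformly to an $\alpha$-H\"older map.
\end{lemma}

\begin{proof}
We have $d(e,\theta_n(y))\le c_n$. By \eqref{metric} all values of all the $\Psi_n$ lie in one compact set, on which $\|\Ad\|\le C$, say. Therefore $d(\Psi_n(y),\Psi_{n-1}(y))\le Cc_n$, and
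\[
d(\Psi_n(y),\Psi_n(z))\le d(\Psi_{n-1}(y),\Psi_{n-1}(z))+Cc_n\rho(y,z)^\alpha .
\]
Now sum over $n$.
\end{proof}

\section{Markov systems with growing distortion}

Let $(M,\rho)$ be a Borel subset of a complete separable metric space. Let $f:M\to M$ be a Borel map with an ergodic invariant probability measure $\mu$. Let $\{M_k\}$ be a finite or countable Borel partition into sets of positive measure and diameter at most $1$. The natural extension $(\hat M,\hat f,\hat\mu)$ consists of the backward orbits $\hat x=(x_0,x_1,\dots)$, $f(x_{n+1})=x_n$. We make three assumptions, and allow a null set to be discarded first.

\medskip\noindent
{\bf (H1)} The map $f$ is injective on each $M_k$, and $f(M_k)$ is a union of partition elements. There is a finite Jacobian $J$, so that $\mu(fA)=\int_AJ\,d\mu$ for Borel sets $A\subset M_k$.

\medskip
In particular, images and preimages of null sets are null. Put $J^n=\prod_{i=0}^{n-1}J\circ f^i$. For $F\ge0$,
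\begin{equation}\label{change}
\int_{f^{-n}M_k}F\,d\mu=\sum_h\int_{M_k}\frac{F(hx)}{J^n(hx)}\,d\mu(x),
\end{equation}
where $h$ runs over the inverse branches of $f^n$ on $M_k$.

A \emph{pair} $(\hat x,z)$ consists of a backward orbit $\hat x$ and a point $z$ in the partition element of $x_0$. Pairs are measured by $\hat\mu\times\mu$. We write $z_n$ for the image of $z$ under the inverse branch of $f^n$ that sends $x_0$ to $x_n$.

\medskip\noindent
{\bf (H2)} There is $\lambda>1$ such that, for almost every $\hat x$, some $K(\hat x)<\infty$, all $n$, and all $y,z$ in the partition element of $x_0$,
\[
\rho(y_n,z_n)\le K(\hat x)\lambda^{-n}\rho(y,z).
\]

\noindent
{\bf (H3)} There are numbers $D_n\ge1$ such that, for almost every pair and some $C(\hat x,z)<\infty$,
\[
J^n(z_n)\le C(\hat x,z)\,D_n\,J^n(x_n)\qquad\text{for all }n\ge1 .
\]

The sequence $D_n$ need not be monotone. The decisive condition on it is
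\begin{equation}\label{div}
\sum_{n\ge1}\frac1{D_n^*}=\infty,\qquad\text{where }D_n^*=\inf_{i\ge n}D_i .\tag{D}
\end{equation}

\noindent{\bf Cocycle assumptions.} The map $\phi$ is $\alpha$-H\"older on each $M_k$, with constant $L_k$, and for some $N\ge1$
\begin{equation}\label{coc}
\sum_k\mu(M_k)\log^+L_k<\infty,\qquad\log^+\|\Ad\phi_N\|\in L^1(\mu).\tag{C}
\end{equation}
Every bounded H\"older cocycle satisfies these assumptions.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, \eqref{div} and \eqref{coc}. Then every measurable solution of \eqref{coh} has a version that is $\alpha$-H\"older on each $M_k$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $D_n\ge1$ be any sequence for which \eqref{div} fails. The full shift on countably many symbols carries a fully supported ergodic measure with the following properties.
\begin{enumerate}
\item Conditions {\rm(H1)} and {\rm(H2)} hold. For almost every $\hat x$ there is $C(\hat x)$ such that, for all $n$ and all $y,z$ outside a fixed null set,
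\begin{equation}\label{BD}
J^n(y_n)/J^n(z_n)\le C(\hat x)D_n .
\end{equation}
\item For every $G$ there is a cocycle, taking at most three values and depending only on the first symbol, for which \eqref{coh} has a measurable solution with no continuous version on any cylinder.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{BHN} assumes \eqref{BD} with $D_n=1$, bounded $L_k$, and the pinching condition $\lim_n\sup_x\|\Ad\phi_n(x)\|^{1/n}<\lambda^\alpha$. Pinching makes some $\Ad\phi_N$ bounded, so that theorem is contained in Theorem~\ref{main}. Condition \eqref{div} also holds if $D_n=O(n)$ merely along a subsequence.
\end{remark}

Theorem~\ref{sharp} is proved in Section~\ref{examples}. The difficulty in Theorem~\ref{main} is that the law of the backward orbit $(z_n)$ may be singular with respect to $\hat\mu$, so the ergodic theorem does not apply to it. Recurrence nevertheless survives.

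\begin{lemma}\label{rec}
Assume {\rm(H1)}, {\rm(H3)} and \eqref{div}, and let $A\subset M$ be Borel. For almost every pair $(\hat x,z)$ with $z\in A$, we have $z_n\in A$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Fix $k$ and positive integers $m,C$. Let $W$ be the set of pairs such that $z\in A\cap M_k$, $z_i\notin A$ for all $i\ge m$, and (H3) holds with constant $C$. It suffices to show that $W$ is null.

Let $\tau(y)=\inf\{i\ge0:f^iy\in A\}$, and put $E_n=\{n-m<\tau\le n\}$ for $n\ge m$. A point lies in at most $m$ of these sets, so $\sum_n\mu(E_n)\le m$. Since $E_{n+1}\subset f^{-1}E_n$, the numbers $\mu(E_n)$ are nonincreasing.

If $(\hat x,z)\in W$, then $z_n\in E_n$ for all $n\ge m$. The point $x_n$ has law $\mu$, so two applications of \eqref{change} give
\begin{align*}
(\hat\mu\times\mu)(W)
&\le\sum_h\iint_{M_k\times M_k}
\frac{\mathbf 1\{hz\in E_n,\ J^n(hz)\le CD_nJ^n(hx)\}}{J^n(hx)}\,d\mu(x)\,d\mu(z)\\
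&\le CD_n\sum_h\int_{M_k}\frac{\mathbf 1_{E_n}(hz)}{J^n(hz)}\,d\mu(z)
\le CD_n\,\mu(E_n).
\end{align*}
Use this for every index $i\ge n$, together with $\mu(E_i)\le\mu(E_n)$. We get $(\hat\mu\times\mu)(W)/D_n^*\le C\mu(E_n)$. The right side is summable, so \eqref{div} forces $W$ to be null.
\end{proof}

\begin{lemma}\label{both}
Under the same assumptions, let $\mu(B)>1/2$. For almost every pair there are infinitely many $n$ such that $x_n\in B$ and $z_n\in B$.
\end{lemma}

\begin{proof}
Take $1/2<\beta<\mu(B)$ and set
\[
A_m=\bigl\{y:\#\{0\le i<n:f^iy\in B\}>\beta n\text{ for all }n\ge m\bigr\}.
\]
By the ergodic theorem almost every $z$ lies in some $A_m$. By Lemma~\ref{rec} we may assume that $z_n\in A_m$ for infinitely many $n\ge m$. For these $n$, more than $\beta n$ of the points $z_1,\dots,z_n$ lie in $B$. The ergodic theorem for $\hat f^{-1}$ gives the same bound for $x_1,\dots,x_n$, for all large $n$. Hence there are at least $(2\beta-1)n$ common visits up to time $n$, for infinitely many $n$.
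\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\psi$ is Borel and, after removing all images and preimages of a null set, that \eqref{coh} holds everywhere.

\emph{Step 1: a H\"older candidate.} We use the principle that vanishing exponents produce holonomies, as in \cite{Vi,Bu,ZC}. Since $\psi(x_N)^{-1}=\psi(x_0)^{-1}\phi_N(x_N)$, the function $u(\hat x)=\log\|\Ad\psi(x_0)^{-1}\|$ satisfies
\[
u(\hat f^{-N}\hat x)-u(\hat x)\le\log\|\Ad\phi_N(x_N)\| .
\]
Apply Lemma~\ref{temper} of the Appendix to $\hat f^{-N}$, at the points $\hat f^{-r}\hat x$ with $0\le r<N$. It gives $\|\Ad\psi(x_n)^{-1}\|=e^{o(n)}$ almost surely. Put $L=L_k$ on $M_k$. The same lemma gives $\log^+L(x_n)=o(n)$.

Fix such an $\hat x$ satisfying (H2), with $x_0\in M_k$. For $z\in M_k$ define
\[
\Psi_n(z)=\phi_n(z_n)\psi(x_n),\qquad
\theta_n(z)=\psi(x_{n-1})^{-1}\phi(z_n)\psi(x_n).
\]
Then $\Psi_n=\psi(x_0)\theta_1\cdots\theta_n$ and $\theta_n(x_0)=e$. By \eqref{metric} and (H2), the H\"older constant of $\theta_n$ is at most
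\[
\|\Ad\psi(x_{n-1})^{-1}\|\,L(x_n)K(\hat x)^\alpha\lambda^{-n\alpha},
\]
which is summable. By Lemma~\ref{product}, $\Psi_n$ converges to an $\alpha$-H\"older map $\Psi_{\hat x}:M_k\to G$.

\emph{Step 2: identification with $\psi$.} Equation \eqref{coh} gives
\begin{equation}\label{ident}
\psi(z)=\Psi_n(z)\,\psi(x_n)^{-1}\psi(z_n).
\end{equation}
By Lusin's theorem, $\psi$ is continuous on a compact set $B$ with $\mu(B)>1/2$. Since $\rho(x_n,z_n)\to0$, we have $\psi(x_n)^{-1}\psi(z_n)\to e$ along the times given by Lemma~\ref{both}. So $\psi(z)=\Psi_{\hat x}(z)$ for almost every pair. By Fubini's theorem there is, for each $k$, an $\hat x$ such that $\psi=\Psi_{\hat x}$ almost everywhere on $M_k$.
\end{proof}

\section{Continuous Jacobians}

Let $v_n$ be the supremum of $|\log J(y)-\log J(z)|$ over all $y,z$ such that $f^iy$ and $f^iz$ lie in the same partition element for $0\le i\le n$. The worst distortion of $f^n$ may be as large as $\exp(v_1+\dots+v_n)$. Condition (H3) only concerns typical branches, and on these the squares $v_i^2$ are what matter. This observation comes from the work on $g$-measures in \cite{JO,JOP}.

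\begin{corollary}\label{var}
Assume {\rm(H1)}, {\rm(H2)} and \eqref{coc}. Suppose that for some $n_0\ge1$ and $\kappa>1/2$,
\[
\sum_{n\ge n_0}\exp\Bigl(-\kappa\sum_{i=n_0}^nv_i^2\Bigr)=\infty .
\]
Then the conclusion of Theorem~\ref{main} holds. In particular it holds if $\limsup\sqrt n\,v_n<\sqrt2$.
\end{corollary}

\begin{proof}
Fix typical points $x_0,z$ in one partition element. By \eqref{change}, $(x_n)$ is the Markov chain that moves from $x$ to $hx$ with probability $1/J(hx)$. Let $\xi_n=\log J(z_n)-\log J(x_n)$, and let $\E'$ denote expectation given $x_0,\dots,x_{n-1}$. Then $|\xi_n|\le v_n$ and
\[
\E'e^{-\xi_n}=\sum_h1/J(hz_{n-1})=1 .
\]
Hoeffding's lemma states that $\E'e^{s\xi_n}\le\exp(s\E'\xi_n+s^2v_n^2/2)$ for real $s$. Taking $s=-1$ gives $\E'\xi_n\le v_n^2/2$. Taking $s=2\kappa-1>0$ then gives $\E'e^{s\xi_n}\le e^{s\kappa v_n^2}$.

Thus $\exp\bigl(s\sum_{i=n_0}^n(\xi_i-\kappa v_i^2)\bigr)$ is a positive supermartingale, and so it is almost surely bounded. This proves (H3) with $D_n=\exp(\kappa\sum_{i=n_0}^nv_i^2)$.
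\end{proof}

For example, the corollary applies to a $C^1$ expanding circle map for which Lebesgue measure is invariant and ergodic, provided that $f'$ has modulus of continuity $o(|\log r|^{-1/2})$.

\section{Counterexamples}\label{examples}

Our examples come from stationary ergodic processes $(X_t)_{t\in\Z}$ with a finite or countable alphabet $\mathcal A$. Let $\mu$ be the law of the past $x=(X_0,X_{-1},\dots)$ on $M=\mathcal A^{\N_0}$. Let $f$ be the shift, with the usual metric and the partition by the first symbol. Then (H2) holds.

A word $w=w_1\dots w_n$ defines the inverse branch $h_wx=(w_n,\dots,w_1,x)$, and
\begin{equation}\label{cond}
1/J^n(h_wx)=\PP(X_1\dots X_n=w\mid x).
\end{equation}
In each example these probabilities are positive. So (H1) holds and $\mu$ has full support.

\begin{lemma}\label{bad}
Let $\sigma$ map $\mathcal A$ to $\Z$ or to $\Z/2\Z$, and take the value $1$. Suppose that $(X_t,S_t)$ is stationary and ergodic, with $S_t-S_{t-1}=\sigma(X_t)$. Let $g\in G\setminus\{e\}$. In the case of $\Z/2\Z$, assume also that $g^2=e$ and $\PP(S_0=0)\ne1/2$. Then for $\phi(x)=g^{-\sigma(X_0)}$, equation \eqref{coh} has a measurable solution with no continuous version on any cylinder.
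\end{lemma}

\begin{proof}
The differences $S_{-n}-S_0$ are functions of $x$. Their empirical distribution converges almost surely to the stationary law of $S$, translated by $-S_0$. Distinct translates of this law are different, so $S_0$ is a measurable function of $x$. Hence $\psi=g^{S_0}$ solves \eqref{coh}.

A continuous version on the cylinder $h_wM$ would give one on $M$, through $\psi(x)=\phi_n(h_wx)\psi(h_wx)$. By full support it would satisfy \eqref{coh} everywhere. At a fixed point where $\sigma=1$ this forces $g=e$.
\end{proof}

\subsection{Every convergent series}

The idea is that each change of $S$ is undone after a random delay. A single long delay hides the whole past, at a cost comparable to $1/D_n^*$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
The sequence $q_n=1/D_n^*\le1$ is nonincreasing and summable. Choose $c>0$ with $c\sum q_n<1/2$. Let $\mathcal A=\{-1,0,1\}\times\N_0$. Call the first coordinate of a symbol its \emph{step} $\sigma$, and the second its \emph{label}. Fix a fully supported law $\nu$ on $\mathcal A$ whose label has finite mean. Take independent inputs $\xi_t\in\mathcal A$ and $\ell_t\in\N_0$, where $\xi_t$ has law $\nu$ and $\PP(\ell_t\ge n)=cq_n$ for $n\ge1$.

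The process uses a stack of cards. At time $t$:
\begin{itemize}
\item If $\ell_t\ge1$, we speak of an \emph{arrival}. Output $X_t=\xi_t$, and add a top card with step $\sigma(\xi_t)$, date $t$ and due date $t+\ell_t$.
\item If $\ell_t=0$ and the top card has due date at most $t$, remove it. Output $X_t=(-a,t-b)$, where $a$ is its step and $b$ its date.
\item Otherwise output $X_t=(0,0)$.
\end{itemize}
With dates measured from the present, the stack is a countable Markov chain. It is irreducible on the states accessible from the empty stack $\varnothing$.

\emph{Stationarity.} Start from $\varnothing$ at time $0$, and let $\tau\ge1$ be the return time to $\varnothing$. A card of date $b$ is on top at the start of at most $\ell_b$ steps without an arrival. Counting steps gives
\[
(\tau\wedge n)-1\le2\sum_{t\le\tau\wedge n}\ell_t .
\]
Since $\E\ell_1<1/2$, Wald's identity yields $\E\tau<\infty$. So there is a stationary ergodic version of the process. Let $S_t$ be the sum of the steps in the stack. Then $S_t-S_{t-1}=\sigma(X_t)$, and Lemma~\ref{bad} proves assertion (2).

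\emph{Distortion.} Call $T\ge1$ a \emph{cut} of $w=X_1X_2\dots$ if the label of $w_t$ is less than $t-T$ for every $t>T$. This is the case if the stack is empty at time $T$ and the label of $\xi_t$ is less than $t-T$ for every $t>T$. That event has positive probability, because the label has finite mean. By ergodicity, almost every $w$ has a cut $T$. Fix such $w$ and $T$, and put $\gamma=\prod_{t=1}^Tcq_1\nu(w_t)$.

Let $P_s$ be the law of the output started from the stack $s$. For $n>T$ and $u=w_{T+1}\dots w_n$, we claim that
\begin{equation}\label{sandwich}
\gamma q_nP_\varnothing(u)\le P_s(w_1\dots w_n)\le P_\varnothing(u)\qquad\text{for every }s .
\end{equation}

For the upper bound, note that removing a card of date $b\le T$ at a time $t>T$ produces a label at least $t-T$. So while $u$ is being output, no card present at time $T$ is removed. The same inputs would therefore produce $u$ from the empty stack.

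For the lower bound, require arrivals at times $1,\dots,T$, with $\xi_t=w_t$ and $\ell_T\ge n$. This has probability at least $\gamma q_n$. The card of date $T$ is not due by time $n$, so until then the output evolves exactly as from the empty stack. This proves \eqref{sandwich}.

For $n\le T$ we have $\gamma\le P_s(w_1\dots w_n)\le1$. Outside one null set of pasts, the probabilities \eqref{cond} are averages of $P_s$ over $s$. Hence \eqref{BD} holds with $C(\hat x)=1/\gamma$.
\end{proof}

\begin{remark}
The partition elements in \cite{BHN} are connected. To meet this requirement, transfer the measure to a map that sends disjoint closed intervals $I_a\subset[0,1]$, $a\in\mathcal A$, affinely onto $[0,1]$. Place the intervals in three separated groups according to $\sigma(a)$. The cocycle then extends smoothly to $[0,1]$.
\end{remark}

\subsection{Uniform bounds on two symbols}

The critical exponent $1$ for $D_n$ does not improve if the alphabet is finite and the distortion bound is uniform.

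\begin{theorem}\label{uniform}
The full shift on two symbols carries a fully supported ergodic measure with the following properties. For a constant $C$, all words $w$ of any length $n$, and almost all $y,z$,
\[
J^n(h_wy)/J^n(h_wz)\le Cn\exp\bigl(C(\log n)^{2/3}\bigr).
\]
The conclusion of Theorem~\ref{main} fails for a locally constant circle-valued cocycle.
\end{theorem}

\begin{proof}
For $j\ge1$ put $n_j=2^{j^3}$, $\eps_j=2^{-j-4}$ and $p_j=\eps_j/n_j$. Take independent \emph{ranks} $r_t\in\N_0$ with $\PP(r_t=j)=p_j$ for $j\ge1$. We update a sequence of bits $\zeta_1,\zeta_2,\dots$. If $r_t=0$, nothing changes. If $r_t=j\ge1$, then:
\begin{itemize}
\item the bits below $j$ are replaced by independent fair bits;
\item bit $j$ is reset to $0$ if $r_u<j$ for all $t-n_j\le u<t$, and afterwards, in any case, it is flipped with probability $\eps_j$;
\item the bits above $j$ are unchanged.
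\end{itemize}
Each bit was last replaced at a finite time in the past. So this defines a factor of an independent process, which is ergodic.

Let $\bar p_j=\sum_{i\ge j}p_i\le2p_j$. Considering the last time of rank at least $j$, we find
\[
\PP(\zeta_j(0)=1)\le\bar p_{j+1}/\bar p_j+n_j\bar p_j+\eps_j\le4\eps_j .
\]
Thus $S_t=\sum_j\zeta_j(t)\bmod2$ is well defined, and $\PP(S_0=0)\ge3/4$. Set $X_t=S_t-S_{t-1}$. By Lemma~\ref{bad}, it remains to prove the distortion bound.

A state $s$ consists of the current bits and all past ranks. Let $P_s$ be the law of the subsequent output. Fix $n$, and let $k\ge1$ be least with $n\le n_k$. We claim that if $s,s'$ have the same bits below $k$, then
\begin{equation}\label{bits}
P_s(u)\le\Gamma P_{s'}(u)\quad\text{whenever }|u|\le n,\qquad\Gamma=\prod_{j\le k}\eps_j^{-1}.
\end{equation}
For $1\le t\le n$ consider the record
\[
Z_t=\bigl(\min(r_t,k+1),\ \zeta_1(t),\dots,\zeta_{k-1}(t),\ X_t\bigr).
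\]
We compare its probabilities under $s$ and $s'$, given the earlier records.

If $r_t=0$, they agree. If $r_t>k$, bit $k$ is fair, so the last $k$ entries of $Z_t$ are uniform and the probabilities again agree. Now let $1\le r_t=j\le k$, and suppose that a rank at least $j$ has occurred in $[1,t)$. The earlier records then decide whether there is a reset, and for $j=k$ there is none. The probabilities agree in this case too.

The remaining case occurs at most once for each $j\le k$. In it the possible values of $Z_t$ are the same for both states, and each has probability between $p_j2^{1-j}\eps_j$ and $p_j2^{1-j}$. Multiplying over $t$ and summing over records proves \eqref{bits}.

Finally write $w=w_1u$. From any state, with probability at least $p_{k+1}2^{-k}$, the next step outputs $w_1$ and gives prescribed values to the bits below $k$. By \eqref{bits}, for every $s$,
\[
p_{k+1}2^{-k}\Gamma^{-1}\sup_{s'}P_{s'}(u)\le P_s(w)\le\sup_{s'}P_{s'}(u).
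\]
The distortion is therefore at most $2^k\Gamma/p_{k+1}=2^{(k-1)^3+O(k^2)}$. Since $2^{(k-1)^3}\le n$, the theorem follows.
\end{proof}

\subsection{A real cocycle and a continuous Jacobian}

\begin{theorem}\label{cont}
The full shift on eight symbols carries a fully supported ergodic measure with continuous Jacobian and
\[
v_n=O\bigl((\log n)^{5/2}n^{-1/2}\bigr),
\]
for which assertion {\rm(2)} of Theorem~\ref{sharp} holds.
\end{theorem}

We build a walk $S_t$ that drifts towards the origin, although its rule sees only increments. The sign of $S_t$ is relayed from long time scales to short ones through weak biases. Relays of this kind go back to \cite{BK,BHS}. Here the message changes with time, and we recover it by the multiplicative weights rule of \cite{CMS}.

\begin{proof}
Write $X_t=(U_t,R_t,Y_t)\in\{\pm1\}^3$, and put $\sigma(X_t)=U_t$ and $\eps_j=j^22^{-j}$. We use $\sgn0=0$.

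\emph{Step 1: predictors.} Fix a large $j$ and set
\[
m=4^j,\quad\Delta=j+2,\quad N=m\Delta,\quad
\eta=\tfrac14\sqrt j\,2^{-j}\eps_{j+1},\quad
Z(t)=R_tY_{t+j+1}/\eps_{j+1}.
\]
Given a starting time $s$, let $t_r=s+r\Delta$ for $0\le r<m$. For integers $|k|\le N$ put $a_k(r)=-\sgn\bigl(k+\sum_{s\le u<t_r}U_u\bigr)$. Starting from $W_k(0)=1/(2N+1)$, define
\begin{align*}
\beta^s_r&=\sum_kW_k(r)a_k(r),\\
W_k(r+1)&=W_k(r)\bigl[1+\eta\,(Z(t_r)-\beta_r^s)(a_k(r)-\beta_r^s)\bigr].
\end{align*}
The bracket differs from $1$ by at most $\sqrt j\,2^{-j}\le1/2$. The weights therefore stay positive, and their sum stays equal to $1$.

We have $W_k(m)\le1$, and $\log(1+y)\ge y-y^2$ for $|y|\le1/2$. So for every $k$ and every sequence of symbols,
\begin{equation}\label{regret}
\frac1m\sum_{r<m}(Z(t_r)-\beta_r^s)(a_k(r)-\beta_r^s)
\le\delta_j:=\frac{\log(2N+1)+j}{m\eta}=O(j^{-3/2}).
\end{equation}
Because $\Delta=j+2$, the number $\beta_r^s$ depends only on $X_s,\dots,X_{t_r-1}$. Hence
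\[
b_j(t)=\frac1m\sum_{r<m}\beta_r^{t-r\Delta}\in[-1,1]
\]
is a fixed function of $X_{t-N},\dots,X_{t-1}$.

\emph{Step 2: the transition rule.} Choose $j_0$ so large that $\sum_{j\ge j_0}\eps_j\le1/2$ and $\sum_{j\ge j_0}\delta_j\le1/8$. Given the past, let $U_t,R_t,Y_t$ be independent with respective means
\begin{equation}\label{rule}
\tfrac12b_{j_0}(t),\qquad0,\qquad\sum_{j>j_0}\eps_j\,b_j(t-j)R_{t-j}.
\end{equation}
Every symbol has conditional probability at least $1/32$. The $j$-th term looks back at most $2(j+2)4^j$ steps. Let $j$ be least with $2(j+2)4^j>n$. For any stationary process obeying \eqref{rule}, we then have
\[
v_n=O\Bigl(\sum_{i\ge j}\eps_i\Bigr)=O\bigl((\log n)^{5/2}n^{-1/2}\bigr).
\]

\emph{Step 3: an approximating process.} Let $S_t=S_{t-1}+U_t$ take values in the compact space $\bar\Z=\Z\cup\{\pm\infty\}$, and put $a(t)=-\sgn S_{t-1}$. Fix $l>j_0$. Modify \eqref{rule} by replacing $b_l$ with $a$ and deleting the terms with $j>l$.

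Run this rule from any past with $S_0=0$. Let $\PP_l$ be a weak limit point of the Ces\`aro averages of the shifted laws on $(\mathcal A\times\bar\Z)^\Z$. It is stationary, and it obeys the modified rule because that rule is continuous. Before passing to the limit, sum the identity
\[
|S_t|-|S_{t-1}|=\mathbf 1\{S_{t-1}=0\}-a(t)U_t
\]
from $t=1$ onwards. The partial sums are nonnegative, so under $\PP_l$
\begin{equation}\label{local}
p:=\PP_l(S_0=0)\ge\E[a(0)U_0]=\tfrac12\E[a(0)b_{j_0}(0)].
\end{equation}

Let $\mathcal F_t$ be the past of $(X,S)$ up to time $t$. For $j_0<j\le l$ we have
\begin{equation}\label{read}
\E[R_tY_{t+j}\mid\mathcal F_{t-1}]
=\sum_{j_0<i\le l}\eps_i\,\E[R_t\,b_i(t+j-i)R_{t+j-i}\mid\mathcal F_{t-1}]
=\eps_jb_j(t).
\end{equation}
Indeed, when $i\ne j$ the later of the two signs $R$ has mean zero given its past, and that past determines the other factors.

Put $\mathcal E_j=\E(a(0)-b_j(0))^2$, so that $\mathcal E_l=0$. Let $j_0\le j<l$, and use the notation of Step~1. If $k$ is the point of $[-N,N]$ closest to $S_{s-1}$, then $a_k(r)=a(t_r)$ for every $r<m$. Take expectations in \eqref{regret} for this $k$. Since $a(t_r)$ and $\beta_r^s$ are $\mathcal F_{t_r-1}$-measurable, \eqref{read} allows us to replace $Z(t_r)$ by $b_{j+1}(t_r)$. Now use convexity, stationarity and the inequality $(a-\beta)^2\le(a-b)^2+2(b-\beta)(a-\beta)$. They give
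\[
\mathcal E_j\le\frac1m\sum_{r<m}\E\bigl(a(t_r)-\beta^s_r\bigr)^2\le\mathcal E_{j+1}+2\delta_j .
\]
Thus $\mathcal E_{j_0}\le1/4$, and $\E[a(0)b_{j_0}(0)]\ge\E a(0)^2-\frac12=\frac12-p$. By \eqref{local}, $p\ge1/6$.

\emph{Step 4: the limit.} As $l\to\infty$, the modified rules converge uniformly to \eqref{rule}. A weak limit point of $\PP_l$ is therefore stationary, obeys \eqref{rule}, and gives mass at least $1/6$ to the clopen set $\{S_0=0\}$. Invariant events are measurable with respect to the past, modulo null sets. So almost every ergodic component obeys \eqref{rule} as well. Choose one that gives positive mass to $\{S_0=0\}$. For it, $S_t$ is almost surely finite, and Lemma~\ref{bad} completes the proof.
\end{proof}

\begin{remark}
Theorems~\ref{main} and~\ref{sharp} settle the question for all sequences $D_n$. The other two examples establish only the critical exponents. In particular, we do not decide the rates of variation between those of Corollary~\ref{var} and Theorem~\ref{cont}, and we do not claim that the constant $\sqrt2$ is optimal.
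\end{remark}

\section{A Liv\v{s}ic theorem for hyperbolic systems}

Let $(\Omega,T)$ be a transitive two-sided topological Markov chain on finitely many symbols. Let $\pi:\Omega\to M$ be the projection onto the nonnegative coordinates. Let $\hat\mu$ be ergodic and fully supported, and put $\mu=\pi_*\hat\mu$. We identify $\omega\in\Omega$ with the backward orbit $x_n=\pi T^{-n}\omega$.

Suppose that $\hat\mu$ has local product structure. Then the conditional laws of the inverse branches over almost any two points of $M_k$ are equivalent and fully supported. So (H1) holds, and martingale convergence gives (H3) with $D_n=1$. The next theorem therefore extends the coboundary theorem of Butler \cite{Bu}.

\begin{theorem}
Suppose that $\mu$ satisfies {\rm(H1)}, {\rm(H3)} and \eqref{div}. If $\phi:\Omega\to\GL(m,\R)$ is $\alpha$-H\"older, then every measurable solution of $\psi\circ T=\phi\psi$ has an $\alpha$-H\"older version.
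\end{theorem}

\begin{proof}
The embedding $A\mapsto\operatorname{diag}(A,\det A)$ lets us work in a connected matrix group. Step~1 of the proof of Theorem~\ref{main} applies to both $T$ and $T^{-1}$. For almost every $\omega$ it shows that
\[
\Psi^u_\omega(p)=\lim_n\phi_n(T^{-n}p)\psi(T^{-n}\omega),\qquad
\Psi^s_\omega(p)=\lim_n\phi_n(p)^{-1}\psi(T^n\omega)
\]
define continuous maps. The first is defined on $W^u(\omega)=\{p:p_i=\omega_i\text{ for }i\le0\}$, and the second on the fibre $\pi^{-1}\pi\omega$.

Take a compact set of measure greater than $1/2$ on which $\psi$ is continuous. Two typical points $\omega,\omega'$ of one fibre visit it simultaneously infinitely often in forward time, so $\Psi^s_\omega=\Psi^s_{\omega'}$. The maps $\Psi^s_\omega$ thus define a version $\bar\psi$ of $\psi$. Over an invariant subset of $M$ of full measure, $\bar\psi$ is continuous on every fibre and solves the equation at every point.

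Apply Lusin's theorem to the map $x\mapsto\bar\psi|_{\pi^{-1}x}$, which takes values in a separable space of continuous maps. We get a compact $B\subset M$ with $\mu(B)>1/2$ such that $\bar\psi$ is continuous on $\pi^{-1}B$. Lemma~\ref{both} and the identity \eqref{ident} for $\bar\psi$ now show that, for almost every pair $(\omega,z)$,
\begin{equation}\label{su}
\bar\psi(p)=\Psi^u_\omega(p),\qquad\text{where }p\in W^u(\omega),\ \pi p=z .
\end{equation}

Let $q=T^kq$, $w=q_0\dots q_{k-1}$ and $A=\phi_k(q)$. We show that $A=I$. By (H1) we can choose typical $\omega$ and $z$, both with zeroth symbol $q_0$, so that \eqref{su} holds at every point $p^n\in W^u(\omega)$ with $\pi p^n=w^nz$. The sequences $p^n\in W^u(\omega)$ and $T^{nk}p^n\in\pi^{-1}z$ converge. Hence
\[
\Pi_n:=\phi_{nk}(p^n)=\bar\psi(T^{nk}p^n)\,\Psi^u_\omega(p^n)^{-1}
\]
converges to an invertible matrix.

Write $\Pi_n=A_{n,n-1}\cdots A_{n,0}$, where $A_{n,i}=\phi_k(T^{ik}p^n)$. These factors lie in a compact set of invertible matrices, and $\|A_{n,i}-A\|\le C\theta^{\min(i,n-i)}$ for some $\theta<1$. Suppose that $A$ had an eigenvalue of modulus greater than $1$. All matrices near $A$ would then preserve and uniformly expand a cone around its expanding subspace. All but boundedly many factors are that near, so $\|\Pi_n\|\to\infty$, a contradiction. The same argument applies to inverses. Thus $\|A^{\pm i}\|$ grows at most polynomially.

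Split the product in the middle to write $\Pi_n=H_nA^nH_n'$. Here $H_n$ and $H'_n$ are ordered products, over $i$ from $0$ to about $n/2$, of the matrices $A^iA_{n,n-1-i}A^{-i-1}$ and $A^{-i-1}A_{n,i}A^i$ respectively. These matrices are exponentially close to $I$ in $i$, uniformly in $n$, and each has an invertible limit as $n\to\infty$. So $H_n$ and $H'_n$ have invertible limits. Then so does $A^n$, which forces $A=I$.

Kalinin's theorem \cite[Theorem 1.1]{Ka} states, in this setting, that an $\alpha$-H\"older matrix cocycle whose product along every periodic orbit is $I$ has an $\alpha$-H\"older solution $\psi_0$. The map $\psi_0^{-1}\psi$ is invariant, hence almost everywhere constant.
\end{proof}

\section{Appendix}

We used the following standard fact.

\begin{lemma}\label{temper}
Let $F$ preserve a probability measure, and let $u$ be a real measurable function such that $(u\circ F-u)^+$ is integrable. Then $u\circ F^n/n\to0$ almost everywhere.
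\end{lemma}

\begin{proof}
The ergodic theorem for functions with integrable positive part shows that $(u\circ F^n-u)/n$ converges almost everywhere in $[-\infty,\infty)$. It converges to $0$ in probability, because $u\circ F^n$ has the same law as $u$.
\end{proof}

\end{document}
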